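\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\begin{center}
{\large\textbf{PROJECTIVITY OF SMOOTH COMPLETE SPHERICAL VARIETIES\\
WITH SMALL PICARD NUMBER}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that every smooth complete complex spherical variety
with Picard number two is projective, and that its nef cone is generated
by a basis of the Picard group. The bound is optimal: there are
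non-projective examples with Picard number three in every dimension at
least three. Thus Kleinschmidt's projectivity theorem for toric varieties
extends to all spherical varieties, while the theorem of Kleinschmidt and
Sturmfels does not. The latter fails even for a compactification of a
semisimple group in which any two points have a common affine neighbourhood.

\medskip
\noindent\textit{keywords}: Spherical varieties, projectivity, Picard number.
\end{abstract}

A smooth complete variety with Picard number one is projective. With Picard
number two this is false: on a suitable projective threefold one can flop
just one of several numerically equivalent curves. Toric varieties behave
better. A smooth complete toric variety is projective if its Picard number
is two, by Kleinschmidt \cite{Kl}, or three, by Kleinschmidt and Sturmfels
\cite{KS}. There is a non-projective smooth complete toric threefold with
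Picard number four (see \cite{O}, and \cite{FS} for recent work on such
examples).

We are interested in the same problem for spherical varieties, that is,
normal varieties on which a connected reductive group acts with a dense
orbit of a Borel subgroup. What is the least Picard number of a smooth
complete spherical variety which is not projective? We show that the answer
is three. The main part of this statement is Theorem~\ref{main}:
\emph{every smooth complete spherical variety with Picard number two is
projective.} There is no hypothesis on the group, the rank or the dimension.

Brion \cite{Br1} gave a criterion for the ampleness of a given divisor on a
spherical variety. Smooth varieties with small Picard number have been
classified in special cases: see \cite{Ru} for the complete symmetric
varieties with Picard number one, and \cite{P} for the horospherical
varieties with Picard number two, where projectivity is assumed. We know of
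no earlier projectivity result for Picard number two which covers all smooth
spherical varieties. The toric argument does not carry over. The cones of a
colored fan may overlap outside the valuation cone, and two points of a
spherical variety need not lie in a common affine open set (see Huruguen
\cite{Hu}).

Section One contains the notation and the known results that we use. The
idea of the proof is as follows. Each closed orbit determines a basis of the
Picard group, and we must show that the cones spanned by these bases are
totally ordered by inclusion. The slice at a closed orbit is a
representation of a Levi subgroup, and two adjacent closed orbits determine
a plane in it. In Section Two we compute the restriction to this plane of
the sections of two line bundles (Theorem~\ref{local}). In Section Three we
deduce that the boundary of the toric surface obtained as the closure of the
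plane links the adjacent orbits through a base locus. This gives the required
ordering. In Section Four we construct the examples with Picard number three
(Theorems~\ref{ex1} and~\ref{ex2}).

\section{Notations and Background}

We work over $\C$. General references are \cite{K1} and \cite{T2}. Let $G$
be a connected reductive group. After a finite cover, we suppose that it is
the product of a torus and a simply connected semisimple group. Fix a Borel
subgroup $B=TU$, and let $B^-=TU^-$ be the opposite one. For a positive root
$\delta$, let $\xi_\delta$ be a root vector of weight $-\delta$. We often use
the following fact about $\mathfrak{sl}_2$: in a finite-dimensional module,
a $T$-weight vector of $\delta^\vee$-weight $-c<0$ has the form
$\xi_\delta^{\,c}s$ for a weight vector $s$.

Let $X$ be a smooth complete spherical $G$-variety and let $\cD$ be the
finite set of its $B$-stable prime divisors. Those which are not $G$-stable
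are the colors. Let $M$ be the lattice of weights of the $B$-eigenvectors in
$\C(X)$. We identify $\chi\in M$ with the divisor
$\sum_D\langle D,\chi\rangle D$ of the corresponding function. Then
$\Pic(X)=\Z^{\cD}/M$ (see \cite{Br1}). For any $m\in\Z^{\cD}$ we write
$\langle D,m\rangle$ for the coefficient of $D$ in $m$, and $[m]$ for the
class of $m$.

If $m$ is effective, let $s_m$ be its canonical section and let $V_m$ be the
simple $G$-module generated by $s_m$. The space of sections of a line bundle
is the direct sum of the $V_m$, with $m$ effective in the class of the bundle.
A simple root $\alpha$ \emph{moves} $D\in\cD$ if $\xi_\alpha s_D\neq0$.
Equivalently, the $\alpha^\vee$-weight of $s_D$ is positive.

The $G$-invariant valuations of $\C(X)$ span the valuation cone $\cV$ in
$N_{\mathbb R}$, where $N=\mathrm{Hom}(M,\Z)$. Let $\Sigma\subset M$ be the
set of spherical roots, taken primitive in $M$, and let $\cT$ be the convex
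cone which they generate.

\begin{prop}[see \cite{Br2} and \cite{K1}, \S1 and \S5]\label{val}
The spherical roots are linearly independent, and each is a non-negative
combination of simple roots. Moreover:
\begin{enumerate}
\item[(i)] $\cV=\{\varphi\mid\varphi(\sigma)\le0\text{ for all }\sigma\in\Sigma\}$;
\item[(ii)] $\varphi(s/s_m)\ge0$ for every $G$-invariant valuation $\varphi$
and every $s\in V_m$;
\item[(iii)] $\cT$ is generated by the tails, that is, the elements
$m+m'-m''$ such that $V_{m''}\subset V_mV_{m'}$.
\end{enumerate}
\end{prop}

A spherical root \emph{occurs} in $\gamma\in\cT$ if its coefficient in
$\gamma$ is positive. The \emph{support} of $\gamma$ is the set of simple
roots which have a positive coefficient in $\gamma$. If $X'\subsetneq X$ is
a closed irreducible $G$-stable subvariety, the multiplicity $\ord_{X'}$ is
an additive integer-valued function on divisors. Its restriction to $M$
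belongs to $\cV$.

\begin{prop}[see \cite{L2} and \cite{T2}, \S30]\label{colors}
A simple root $\alpha$ moves at most two colors, and it moves two if and
only if $\alpha\in\Sigma$.
\begin{enumerate}
\item[(i)] Suppose that $\alpha\in\Sigma$ moves $D$ and $D'$. Then
$\langle D,\cdot\rangle+\langle D',\cdot\rangle=\alpha^\vee$ on $M$. For
$\sigma\in\Sigma$ we have $\langle D,\sigma\rangle\le1$, with equality exactly
when $\sigma$ is a simple root which moves $D$. If $\sigma\ne\alpha$, then
$\langle\alpha^\vee,\sigma\rangle\le0$.
\item[(ii)] If $\alpha\notin\Sigma$ moves $D$, then $\langle D,\cdot\rangle$
is a positive multiple of $\alpha^\vee$ on $M$.
\end{enumerate}
\end{prop}

Since the $G$-stable divisors define elements of $\cV$, it follows that
\begin{equation}\label{supp}
\gamma\in\cT,\ \langle D,\gamma\rangle>0\quad\Longrightarrow\quad
\text{a simple root in the support of $\gamma$ moves $D$.}
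\end{equation}

We recall the description of the orbits from \cite{K1}. To a $G$-orbit $O$
one associates the cone $C_O\subset N_{\mathbb R}$ generated by the
$\langle D,\cdot\rangle$ with $D\supset O$. The relative interiors of these
cones cut $\cV$ into non-empty, pairwise disjoint pieces. The orbits whose
closure contains $O$ correspond to the faces of $C_O$ whose relative interior
meets $\cV$.

Let $Y$ be a closed orbit. As $X$ is smooth, the $\langle D,\cdot\rangle$
with $D\supset Y$ are distinct and form a basis of $N$. Hence the set $S(Y)$
of the other elements of $\cD$ gives a basis of $\Pic(X)$. We denote by
$\{\chi_D\}_{D\supset Y}$ the dual basis of $M$, and by
$I(Y)\subset\Pic(X)_{\mathbb R}$ the cone generated by the classes of $S(Y)$.
The complement $X_Y$ of the divisors in $S(Y)$ is affine, and it meets $Y$ in
the open $B$-orbit of $Y$. Its $G$-translates cover the open set formed by
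the orbits whose closure contains $Y$.

A line bundle has a section which is non-zero on $Y$ if and only if its class
lies in $I(Y)$. Brion's criterion takes the following form.

\begin{prop}[see \cite{Br1}]\label{ample}
A line bundle on $X$ is ample if and only if its class lies in the interior
of $I(Y)$ for every closed orbit $Y$.
\end{prop}

Two closed orbits $Y\ne Y'$ are \emph{adjacent} if $C_Y$ and $C_{Y'}$ have a
common facet whose relative interior meets the interior of $\cV$. This facet
is cut out by $\chi_E$ for a unique $E\supset Y$. We call $E$ an \emph{edge}
at $Y$, we write $Y'=Y_E$, and we denote by $X_E$ the closure of the orbit
which corresponds to the facet. The closed orbits of $X_E$ are $Y$ and $Y_E$.
The elements of $\cD$ which do not contain $X_E$ are $E$ and those of $S(Y)$.
Since $\chi_E$ takes both signs on $\cV$,
\begin{equation}\label{edge}
\mathbb R\chi_E\cap\cT=\{0\}.
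\end{equation}

\begin{lem}\label{conn}
Any two closed orbits in a connected closed $G$-stable subset of $X$ are
joined by a sequence of adjacent closed orbits in this subset.
\end{lem}

{\em Proof.} Two irreducible components which meet have a closed orbit in
common. So we can suppose that the subset is the closure of an orbit $O$.
Choose a point of $\cV$ in the relative interior of $C_O$. A small convex
neighbourhood of this point in $\cV$ is covered by the cones $C_Y$ with
$Y\subset\overline O$, and it meets each of them in a set of full dimension.
A general segment in the neighbourhood passes from one cone to the next
through the relative interior of a common facet. $\square$

\medskip
Finally we need two facts on a spherical module $Z$ of a connected reductive
group $L$. First, the highest weights of the simple summands of $Z$ are
linearly independent, because $\C[Z]$ is multiplicity free. Second, join two
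summands when a simple factor of $[L,L]$ acts non-trivially on both. We call
\emph{block} the sum of the summands in a connected component of this graph.

\begin{prop}[see \cite{BR} and \cite{Le}]\label{blocks}
A block of a spherical module has at most two simple summands.
\end{prop}

\section{Restriction of Sections to a Plane}

\emph{In this section and in the next one $X$ has Picard number two.} Fix a
closed orbit $Y$ and write $S(Y)=\{A,A'\}$. For $m\in\Z^{\cD}$ put
\[
[m]=a(m)[A]+a'(m)[A'],\qquad \chi_m=m-a(m)A-a'(m)A'\in M.
\]
This agrees with the previous definition of $\chi_D$. If $s$ is a section of
$\cO(aA+a'A')$, we denote by $\bar s$ the regular function
$s/(s_A^{a}s_{A'}^{a'})$ on $X_Y$.

We need a particular slice. Let $L'$ be the standard Levi subgroup of the
stabilizer of $A'$. Let $P$ be the stabilizer of $X_Y$ and let $L\subset L'$
be its standard Levi subgroup. Let $Z'\subset X\setminus A'$ be the
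$L'$-stable subvariety defined by
\begin{equation}\label{eq1}
\xi_\delta s_{A'}=0\qquad(\delta\text{ a positive root of $G$ but not of }L'),
\end{equation}
and let $Z\subset Z'\setminus A$ be defined by
\begin{equation}\label{eq2}
\xi_\delta s_{A}=0\qquad(\delta\text{ a positive root of $L'$ but not of }L).
\end{equation}
We apply the local structure theorem (see \cite{BLV} and \cite{K2}, \S2)
first to $(G,X,s_{A'})$ and then to $(L',Z',s_A)$. It gives
\[
X_Y\cong R_uP\times Z,\qquad Z'\cap X_Y\cong(R_uP\cap L')\times Z.
\]
In each application the unipotent component of a point is a polynomial
function of the quotients $\xi_\delta s/s$. Hence the coordinates of the
projection $\pi:X_Y\to R_uP$ are polynomials in elements of $V_A/s_A$ and
$V_{A'}/s_{A'}$.

The smooth affine spherical $L$-variety $Z$ contains the $B^-$-fixed point
$o$ of $Y$, and $L$ fixes $o$. By \cite{L1}, $Z$ is an $L$-module with origin
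$o$. (This reduction is also the basis of the smoothness criteria in
\cite{T1} and \cite{Ru}.) The $B\cap L$-eigenvectors in $\C[Z]$ are the
monomials in the $\bar s_D$ with $D\supset Y$. When $\bar s_D$ is linear, we
denote by $Z_D$ the corresponding simple summand of $Z$. Its lowest weight is
$-\chi_D$, and its linear forms are the $\bar s$ with $s$ in the $L$-span of
$s_D$.

\begin{lem}\label{tail}
Let $s\in V_m$. If $\bar s|_Z$ has a non-zero component in the simple
$L$-module of highest weight $\mu$, then $\chi_m-\mu\in\cT$.
\end{lem}

{\em Proof.} Put $h(x)=\bar s(\pi(x)^{-1}x)$. Since $R_uP$ fixes $s_A$ and
$s_{A'}$, we have $h=\sum_i(g_i\circ\pi)\,\bar s_i$ with $g_i\in\C[R_uP]$ and
$s_i\in V_m$. Let $\varphi$ be a $G$-invariant valuation.
Proposition~\ref{val}(ii) gives $\varphi(g_i\circ\pi)\ge0$ and
$\varphi(\bar s_i)\ge\varphi(\chi_m)$, so $\varphi(h)\ge\varphi(\chi_m)$. The
$L$-span of $h$ contains the $B$-eigenvector of weight $\mu$. Therefore
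$\varphi(\mu)\ge\varphi(\chi_m)$. $\square$

\medskip
Let $E$ be an edge at $Y$. The ideal of $X_E\cap Z$ is homogeneous, because
$\C[Z]$ is multiplicity free. Thus $X_E\cap Z$ is a non-zero cone, on which
every $\bar s_D$ with $D\supset Y$ and $D\neq E$ vanishes. It follows that
$\bar s_E$ is linear and that $X_E\cap Z\subset Z_E$. By Borel's fixed point
theorem, $X_E$ contains the lowest weight vector $z_E$ of $Z_E$. We normalize
it by $\bar s_E(z_E)=1$.

Fix two distinct edges $E$ and $F$ at $Y$. Write
$Z=Z_E\oplus Z_F\oplus Z_0$ and consider the $T$-stable plane
\[
\Pi=\{z(u,v)=uz_E+vz_F\mid u,v\in\C\}.
\]
Comparing weights, we see that $s_m$ is non-zero on $\Pi$ exactly when $m$
involves only $A,A',E,F$. We call \emph{stray} a weight vector $s\in V_m$
which is non-zero on $\Pi$ and is not a multiple of $s_m$. In this case
$\bar s|_\Pi$ is a non-zero multiple of a monomial $u^pv^q$, and we call
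$(p,q)$ the \emph{exponent} of $s$.

\begin{lem}\label{stray}
If $s\in V_m$ is stray with exponent $(p,q)$, then
$\gamma(s):=\chi_m-p\chi_E-q\chi_F$ is a non-zero element of $\cT$, and
$p,q\ge1$. The two axes of $\Pi$ are fixed pointwise by $U^-$.
\end{lem}

{\em Proof.} The element $\gamma(s)$ is the difference between the weights
of $s_m$ and $s$, so it is not zero. The points of $\Pi$ are fixed by
$U^-\cap L$. Hence, in a simple submodule of $\C[Z]$, every weight vector
other than the highest one vanishes on $\Pi$. So Lemma~\ref{tail} applies
with $\mu=p\chi_E+q\chi_F$.

If $q=0$, then $V_m$ does not vanish on $X_E$, so $m$ involves only $A,A',E$.
Then $\gamma(s)\in\Z\chi_E$, against (\ref{edge}). In the same way $p\neq0$.
Thus $\xi_\delta s$ vanishes on the axes for every section $s$ and every
positive root $\delta$, which gives the last assertion. $\square$

\medskip
In particular $o_E=\lim_{u\to\infty}z(u,0)$ is a $B^-$-fixed point of $X_E$
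outside $X_Y$. So it is the $B^-$-fixed point of $Y_E$. We define $o_F$ in the
same way.

\begin{thm}\label{local}
Suppose that $a(E)\ge1$, $a'(E)\ge0$, $a(F)\ge1$ and $a'(F)\ge1$. Then
$\cO(A)$ and $\cO(A')$ have no stray sections.
\end{thm}

The proof occupies the rest of the section. \emph{We assume the hypotheses
of the theorem, and we suppose by contradiction that there is a stray
section $s_0\in V_{m_0}$, where $[m_0]$ is $[A]$ or $[A']$.}

\begin{lem}\label{alpha}
No simple root moves both $A$ and $A'$. There is a simple root $\alpha$ which
moves $A$ and none of $A',E,F$.
\end{lem}

{\em Proof of Lemma~\ref{alpha}.} Let $(p,q)$ be the exponent of $s_0$. Then
\[
\gamma(s_0)=m_0+cA+c'A'-pE-qF,
\]
where $c=pa(E)+qa(F)-a(m_0)$ and $c'=pa'(E)+qa'(F)-a'(m_0)$.

Put $d_E=\ord_{X_F}$ and $d_F=\ord_{X_E}$. Both vanish on $A$ and $A'$. As
$\bar s_E$ and $\bar s_F$ are linear, we have $d_E(E)=d_F(F)=1$, while
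$d_E(F)=d_F(E)=0$. Both functions are at least one on all other elements of
$\cD$. We shall contradict $\gamma(s_0)\in\cT$ by finding a linear form
$\varphi$ which is non-positive on $\Sigma$ and positive on $\gamma(s_0)$.

Suppose that a simple root $\beta$ moves $A$ and $A'$. Then $\beta\in\Sigma$
and $\beta=A+A'-m$, with $m$ effective. By (\ref{edge}), both $d_E(m)$ and
$d_F(m)$ are at least one. By Proposition~\ref{colors}(i), the form
\[
\varphi=\langle A,\cdot\rangle+\langle A',\cdot\rangle+d_E+d_F
\]
is therefore non-positive on $\Sigma$. But $\varphi(m_0)\ge1$ and
$c+c'\ge p+2q-1$, so $\varphi(\gamma(s_0))\ge q>0$. This proves the first
assertion.

Suppose now that every simple root which moves $A$ also moves $E$ or $F$. By
Proposition~\ref{colors}(i), two distinct simple roots cannot move the same
two colors. Hence the only spherical roots on which $\langle A,\cdot\rangle$
can be positive are
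\[
\beta_E=A+E-m_E,\qquad \beta_F=A+F-m_F,
\]
with $m_E$ and $m_F$ effective. Either root may be absent. By (\ref{edge}) we
have $d_F(\beta_E)\le-1$ and $d_E(\beta_F)\le-1$.

If both roots exist, these values are at most $-2$. Indeed
$1+\langle F,\beta_E\rangle=\langle\beta_F^\vee,\beta_E\rangle\le0$, so $F$
appears in $m_E$. If $d_F(m_E)=1$, then $m_E$ involves only $F$ and $A'$.
This gives $d_E(\beta_E)=1$, which is impossible. The argument for $\beta_F$
is the same.

Let $\theta=\frac12$ if both roots exist, $\theta=0$ if only $\beta_E$ exists,
and $\theta=1$ otherwise. Then
\[
\varphi=\langle A,\cdot\rangle+\theta d_E+(1-\theta)d_F
\]
is non-positive on $\Sigma$. If $m_0\ne E$, then $\varphi(m_0)\ge a(m_0)$,
because an effective divisor of class $[A]$ other than $A$ and $E$ has a
component outside $\{A,A',E,F\}$. So
$\varphi(\gamma(s_0))\ge p+q-\max(p,q)>0$. If $m_0=E$, then $p\ge2$ by
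(\ref{edge}), and $\varphi(\gamma(s_0))\ge(1-\theta)(p-1)+\theta q>0$.
$\square$

\medskip
We now study how a negative simple root subgroup moves $\Pi$. Let $T_0$ be
the identity component of $\ker\chi_E\cap\ker\chi_F$. Let $H_0$ be the
reductive group generated by $T_0$ and by the root subgroups of $L$ for the
roots orthogonal to $\chi_E$ and $\chi_F$. Put $U_0=U\cap H_0$.

The $H_0$-module $Z_0$ is spherical. Indeed, let $z=z(1,1)$. The orbit
$(B\cap L)z$ is open in $\overline{Lz}$, and the connected stabilizer of $z$
in $B\cap L$ is $T_0U_0$. The $L$-stable subvariety $\overline{Lz}\times Z_0$
of $Z$ has a dense $B\cap L$-orbit, so $Z_0$ has a dense $T_0U_0$-orbit.

Let $\delta$ be a simple root which is not a root of $L$. Expand
$\exp(t\xi_\delta)z(u,v)$ in powers of $t,u,v$, identifying $X_Y$ with
$\mathrm{Lie}(R_uP)\oplus Z$ by the exponential map. The coefficient of
$t^ku^iv^j$ has weight $-(k\delta+i\chi_E+j\chi_F)$. For $k\ge1$ it vanishes
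unless $i,j\ge1$, by Lemma~\ref{stray}. It is fixed by $U_0$, since $U_0$
fixes $\Pi$ and $\xi_\delta$. The restrictions of all these weights to $T_0$
are proportional, while the highest weights of the $H_0$-module $Z_0$ are
independent. Therefore
\begin{equation}\label{one}
\text{\emph{at most one coefficient has a non-zero component in $Z_0$,}}
\end{equation}
and this component lies in a single simple $L$-summand of $Z_0$.

\begin{lem}\label{bound}
\begin{enumerate}
\item[(i)] There are no stray sections of $\cO(A')$, and there are none in
$V_E$ or $V_F$.
\item[(ii)] Every stray section of $\cO(A)$ has exponent $(1,1)$. Moreover
$a(E)=a(F)=1$, and $s_A$ has $\alpha^\vee$-weight one.
\item[(iii)] $\exp(t\xi_\alpha)z(u,v)=z(u,v)+tuv\,z_\alpha$ with
$0\ne z_\alpha\in Z_0$.
\item[(iv)] If $s\in V_m$, then $\bar s|_\Pi$ has degree at most $a(m)$ in $u$.
\end{enumerate}
\end{lem}

{\em Proof of Lemma~\ref{bound}.} We first show that the $L'$-spans of $s_A$,
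$s_E$ and $s_F$ contain no stray section $s$. For such an $s$, the support of
$\gamma(s)$ consists of roots of $L'$, so $\langle A',\gamma(s)\rangle\le0$
by (\ref{supp}). In the three cases this number equals respectively
\[
pa'(E)+qa'(F),\qquad(p-1)a'(E)+qa'(F),\qquad pa'(E)+(q-1)a'(F).
\]
So we are in the third case with $q=1$. But then $\gamma(s)=-p\chi_E$, against
(\ref{edge}).

Now $\alpha$ is a root of $L'$. Hence the curve $\exp(t\xi_\alpha)z(u,v)$
stays in $Z'$. By the previous paragraph it stays in $Z$, and its components
in $Z_E$ and $Z_F$ are constant. By (\ref{one}) it equals
$z(u,v)+t^ku^iv^jz_\alpha$, with $z_\alpha\in Z_0$ and $i,j\ge1$. We can take
$k=1$, because an orbit of a one-parameter group with zero initial velocity
is constant. Also, $\exp(-t\xi_\alpha)$ does not change the restrictions of
$s_A$ and $s_{A'}$ to $\Pi$. Thus, for every section $s'$,
\begin{equation}\label{taylor}
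\bar s'\bigl(z+tu^iv^jz_\alpha\bigr)
=\sum_{k\ge0}\frac{(-t)^k}{k!}\,\overline{\xi_\alpha^{\,k}s'}(z),
\qquad z=z(u,v).
\end{equation}

Let $e\ge1$ be the $\alpha^\vee$-weight of $s_A$, and let $s\in V_m$ be stray
with exponent $(p,q)$. Since $\alpha$ moves none of $A',E,F$, the
$\alpha^\vee$-weight of $s$ is $-c$, where $c=e(pa(E)+qa(F)-a(m))$. If $c>0$,
then $s=\xi_\alpha^{\,c}s'$ for some $s'$, and (\ref{taylor}) shows that
$(u^iv^j)^c$ divides $u^pv^q$. So in all cases
\begin{equation}\label{ineq}
e\bigl(pa(E)+qa(F)-a(m)\bigr)\le\min(p,q).
\end{equation}

This is impossible for $a(m)=0$. For $m=E$ or $m=F$ it forces $p=q=1$; then
$\gamma(s)$ is $-\chi_F$ or $-\chi_E$, against (\ref{edge}). This proves (i).
For $a(m)=1$ it forces $p=q=e=a(E)=a(F)=1$. As $s_0$ exists, we obtain (ii),
and also $z_\alpha\ne0$ and $i=j=1$. Finally (\ref{ineq}) gives $p\le a(m)$
for a stray section, and (iv) is clear for $s_m$. $\square$

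\medskip
From now on $\mu=\chi_E+\chi_F$. We have $[m_0]=[A]$ and
$\langle\alpha^\vee,\mu\rangle=-2$.

\begin{lem}\label{alphap}
There is a simple root $\alpha'$ which moves $A'$ and none of $A,E,F$.
\end{lem}

{\em Proof of Lemma~\ref{alphap}.} We have
$\langle A',\gamma(s_0)\rangle\ge a'(E)+a'(F)>0$. Suppose that the lemma is
false. By Proposition~\ref{colors} and Lemma~\ref{alpha}, there occurs in
$\gamma(s_0)$ a simple root $\beta\in\Sigma$ which moves $A'$ and some
$D\in\{E,F\}$. Write $\beta=A'+D-m$.

The sections $s_{A'}$ and $s_D$ have $\beta^\vee$-weight one (see \cite{T2},
\S30). So $s_{A'}\,\xi_\beta s_D-s_D\,\xi_\beta s_{A'}$ is $U$-invariant. It
is not zero, because $\beta$ moves the divisor $D-A'$. Hence it is a multiple
of $s_m$, and $V_m$ is the image of a summand of $V_{A'}\otimes V_D$ other
than the Cartan product. As $V_{A'}$ and $V_D$ have no stray sections, $V_m$
vanishes on $X'=\overline{G\Pi}$. On the other hand, none of the divisors
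$m_0,A,A',E,F$ contains $X'$. Thus $\ord_{X'}(\beta)<0$ and
$\ord_{X'}(\gamma(s_0))=0$, so $\beta$ cannot occur in $\gamma(s_0)$.
$\square$

\medskip
We have $\xi_{\alpha'}s_A=0$, and $V_{A'},V_E,V_F$ have no stray sections.
Hence $\exp(t\xi_{\alpha'})z$ stays in $Z'\cap X_Y$, its components in $Z_E$
and $Z_F$ are constant, and the expansion on the right of (\ref{taylor}),
with $\alpha'$ in place of $\alpha$, computes $\bar s'$ along this curve. By
(\ref{one}) we can write
\begin{equation}\label{curve}
\exp(t\xi_{\alpha'})z(u,v)
=\exp\bigl(\eta(t,u,v)\bigr)\cdot\bigl(z(u,v)+t^ku^iv^jz_{\alpha'}\bigr).
\end{equation}
Here $z_{\alpha'}\in Z_0$, the exponents $k,i,j$ are positive, and $\eta$ is a
polynomial divisible by $tuv$ with values in $\mathrm{Lie}(R_uP\cap L')$.

Again we can take $k=1$. Indeed, if $k\ge2$, then for each $z\in\Pi$ there is
$\eta_1\in\mathrm{Lie}(R_uP\cap L')$ such that $\xi_{\alpha'}-\eta_1$ vanishes
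at $z$. The element $\eta_1$ lies in the nilradical of the minimal parabolic
subalgebra associated to $\alpha'$. So
$\exp(t\xi_{\alpha'})\in U\exp(t(\xi_{\alpha'}-\eta_1))$. The curve then lies
in $Uz\subset R_uP\times(Z_E\oplus Z_F)$, and $z_{\alpha'}=0$.

\begin{lem}\label{n1}
We have $\langle\alpha'^\vee,\mu\rangle=-1$. In particular $[E]=[A]$.
\end{lem}

{\em Proof of Lemma~\ref{n1}.} The integer
$n=-\langle\alpha'^\vee,\mu\rangle$ is a positive multiple of $a'(E)+a'(F)$.
So the second assertion follows from the first.

Suppose that $n\ge2$, and write $s_0=\xi_{\alpha'}^{\,n}s'$. The monomial
$t^nuv$ appears in the value of $\bar s'$ along (\ref{curve}). Every term of
(\ref{curve}) which contains $t$ is divisible by $uv$, and $k=1$. So $t^nuv$
appears in $\eta$. Hence $\delta=-\mu-n\alpha'$ is a root, and
\[
\langle\alpha^\vee,\delta\rangle=2-n\langle\alpha^\vee,\alpha'\rangle,
\qquad\langle\alpha'^\vee,\delta\rangle=-n.
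\]
The first number is at most three, so $\alpha$ and $\alpha'$ are orthogonal.
The roots $\alpha,\alpha',\delta$ lie in one irreducible component, which is
therefore not of type $G_2$. Thus $|\delta|^2\le|\alpha|^2+|\alpha'|^2$, and
\[
|\delta-\alpha+\alpha'|^2=|\delta|^2-|\alpha|^2-(n-1)|\alpha'|^2\le0.
\]
So $\delta=\alpha-\alpha'$, which is not a root. $\square$

\medskip
The next step uses the smoothness of $X$ along the adjacent orbit $Y_E$.

\begin{lem}\label{other}
The module $V_A$ contains a stray section. Moreover $-\mu\in\cT$, and
$\langle E,\sigma\rangle\le0$ for every spherical root $\sigma$ which occurs
in $-\mu$.
\end{lem}

{\em Proof of Lemma~\ref{other}.} Since $[E]=[A]$, we have
$S(Y_E)=\{E,A'\}$, and $A$ is an edge at $Y_E$. Let $\widetilde L$ be the
standard Levi subgroup of the stabilizer of $X_{Y_E}$. It has $\alpha$, but
not $\alpha'$, as a root. The normal space $\widetilde Z$ to $Y_E$ at $o_E$ is
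a $B^-$-module. As an $\widetilde L$-module it is the slice at $Y_E$, so it is
spherical. It has a summand $\widetilde Z_A$ of lowest weight $\chi_E$.

By Lemma~\ref{bound}(iv), the map $(w,v)\mapsto z(w^{-1},v)$ extends to a
morphism $\C^2\to X_{Y_E}$, which sends the origin to $o_E$. Let
$\psi\in\widetilde Z$ be the image of $\partial/\partial v$. It has weight
$-\chi_F$.

A section $s$ of $\cO(A)$ which vanishes on $Y_E$ defines a linear form
$d(s/s_E)$ on $\widetilde Z$. This construction commutes with
$\xi_{\alpha'}$, because $\xi_{\alpha'}s_E=0$. By Lemma~\ref{bound}(i) we have
$m_0\ne E$, so $V_{m_0}$ vanishes on $Y_E$. The function $s_0/s_E$ pulls back
to a non-zero multiple of $v$, and $s_0\in\xi_{\alpha'}V_{m_0}$ by
Lemma~\ref{n1}. Therefore $\psi\ne0$ and $\xi_{\alpha'}\psi\ne0$.

The coroot $\alpha^\vee$ is non-zero on each of the weights $\chi_E$,
$-\chi_F$ and $-\chi_F-\alpha'$. By Proposition~\ref{blocks}, the vectors
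$\psi$ and $\xi_{\alpha'}\psi$ lie in the sum of $\widetilde Z_A$ and at most
one other summand. If $-\chi_F$ were a weight of $\widetilde Z_A$, then $-\mu$
would be a sum of simple roots of $\widetilde L$. This is incompatible with
$\langle\alpha'^\vee,-\mu\rangle=1$. So $\psi$ lies in the other summand. That
summand does not have the weight $-\chi_F-\alpha'$, since $\alpha'$ is not in
the root lattice of $\widetilde L$. We conclude that
$\xi_{\alpha'}\psi\in\widetilde Z_A$.

Hence there is a weight vector $s$ in the $\widetilde L$-span of $s_A$ such
that $d(s/s_E)$ is non-zero on $\xi_{\alpha'}\psi$. Then
$\xi_{\alpha'}s\in V_A$ is stray, and $-\mu\in\cT$ by Lemma~\ref{stray}.
Comparing the weights $-\chi_F-\alpha'$ and $\chi_E$ of $\widetilde Z_A$, we
see that $-\mu-\alpha'$ is a sum of simple roots of $\widetilde L$. So no root
in the support of $-\mu$ moves $E$, and (\ref{supp}) gives the last
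assertion. $\square$

\begin{lem}\label{noroot}
The coefficient of $tuv$ in $\eta$ is zero.
\end{lem}

{\em Proof of Lemma~\ref{noroot}.} Otherwise $\delta=-\mu-\alpha'$ is a root
of $R_uP\cap L'$. The function $\overline{\xi_\delta s_A}$ vanishes on $Z$,
and its differential at $o$ is non-zero on the root space of $\delta$. So
$\xi_{\alpha'}\xi_\delta s_A$ is non-zero on $\Pi$. Put
$\xi=[\xi_{\alpha'},\xi_\delta]$. It is a root vector of weight $\mu$, and
$\overline{\xi s_A}=c\,uv$ on $\Pi$, with $c\ne0$. Since $\xi s_{A'}$ vanishes
on $\Pi$, every $s\in V_m$ satisfies
\begin{equation}\label{der}
\xi\bar s=\overline{\xi s}-a(m)\,c\,uv\,\bar s\qquad\text{on }\Pi.
\end{equation}

We claim that $\xi$ is tangent to $\Pi$. By Lemma~\ref{bound}, $V_{A'}$ has no
stray section, and $\bar s$ has weight $\mu$ for every stray $s\in V_A$. So
(\ref{der}), applied to the equations (\ref{eq1}) and (\ref{eq2}), shows that
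$\xi$ is tangent to $Z$ along $\Pi$. It also shows that, on $\Pi$, the
derivation $\xi$ multiplies each linear form of $Z_E\oplus Z_F$ by $-c\,uv$.

The root $-\mu$ is long, because it differs from $\alpha$ and
$\langle\alpha^\vee,-\mu\rangle=2$. It is orthogonal to the roots of $H_0$.
Hence $T_0U_0$ fixes $\xi$. The $Z_0$-component of $\xi$ at a point of $\Pi$
is thus fixed by $T_0U_0$. It is zero, since a spherical module has no trivial
summand. This proves the claim.

We obtain $\xi u=-c\,u^2v$ and $\xi v=-c\,uv^2$ on $\Pi$, so
$\xi(uv)=-2c(uv)^2$. On the other hand $\xi^2s_A$ vanishes on $\Pi$, by
Lemma~\ref{bound}(ii). Then (\ref{der}) with $s=\xi s_A$ gives
$\xi(uv)=-c(uv)^2$, a contradiction. $\square$

\medskip
{\em Conclusion of the proof of Theorem~\ref{local}.} By Lemma~\ref{other}
we can suppose that $s_0\in V_A$. Write
$s_0=\xi_\alpha s_1=\xi_{\alpha'}s_2$ with $s_1,s_2\in V_A$.

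Let $Z_D\subset Z_0$ be the summand which contains $z_\alpha$. The coefficient
of $tuv$ in (\ref{taylor}) shows that $d_o\bar s_1(z_\alpha)\ne0$. So
$-\chi_D\in\cT$ by Lemma~\ref{tail}. Applying (\ref{taylor}) to a linear form
of $Z_D$ which is non-zero on $z_\alpha$, we find a stray section of exponent
$(1,1)$ in $V_D$. So $\chi_D-\mu\in\cT$.

By Lemma~\ref{noroot}, the same argument applies to $s_2$ and (\ref{curve}).
It shows that $i=j=1$ there, and that $z_{\alpha'}$ is a non-zero vector of a
summand $Z_{D'}\subset Z_0$ with $-\chi_{D'}\in\cT$ and $\chi_{D'}-\mu\in\cT$.
Since $\mu+\alpha$ and $\mu+\alpha'$ are weights of $Z_D^*$ and $Z_{D'}^*$
respectively,
\begin{equation}\label{two}
\chi_D-\mu=\alpha+\kappa,\qquad\chi_{D'}-\mu=\alpha'+\kappa',
\end{equation}
where $\kappa$ and $\kappa'$ are sums of simple roots of the simple factors of
$[L,L]$ which act non-trivially on $Z_D$ and on $Z_{D'}$ respectively. In
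particular $D\ne D'$.

We now have two decompositions of $-\mu$ in $\cT$:
\[
-\mu=(\chi_D-\mu)+(-\chi_D)=(\chi_{D'}-\mu)+(-\chi_{D'}).
\]
As $\langle E,-\mu\rangle=-1$, some spherical root $\sigma$ with
$\langle E,\sigma\rangle<0$ occurs in $-\mu$. We have
$\langle E,\chi_D\rangle=\langle E,\chi_{D'}\rangle=0$, so by
Lemma~\ref{other} it occurs neither in $-\chi_D$ nor in $-\chi_{D'}$. Hence it
occurs in both elements of (\ref{two}). Its support therefore consists of
roots of simple factors of $[L,L]$ which act non-trivially on both $Z_D$ and
$Z_{D'}$. By Proposition~\ref{blocks}, $Z_D\oplus Z_{D'}$ is a block of $Z$.

By Proposition~\ref{val}(iii), a positive multiple of $\sigma$ is a tail
$m+m'-m''$. As its support consists of roots of $L$, the section $s_{m''}$
lies in the product of the $L$-spans of $s_m$ and $s_{m'}$. So this element is
also a tail of the $L$-algebra $\C[Z]$. The algebra $\C[Z]$ is the tensor
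product of the coordinate rings of the blocks, so the tail is a sum of tails
of the blocks. Each of these belongs to $\cT$, because a $G$-invariant
valuation is $L$-invariant. Since $\sigma$ spans an extremal ray of $\cT$, it
is proportional to a tail of a single block. In view of its support, this
block is $Z_D\oplus Z_{D'}$. Hence $\sigma$ is a linear combination of weights
of eigenfunctions on $Z_D\oplus Z_{D'}$. None of these functions is divisible
by $\bar s_E$, so $\langle E,\sigma\rangle=0$. This is a contradiction.
$\square$

\section{Smooth Complete Spherical Varieties with Picard Number Two}

\begin{lem}\label{nested}
Let $Y$ and $Y'$ be closed orbits. If they are adjacent, or if the interiors
of $I(Y)$ and $I(Y')$ meet, then one of these two cones contains the other.
\end{lem}

{\em Proof.} Let $S(Y)=\{A,A'\}$. If $Y'=Y_E$, we can suppose that
$S(Y')=\{E,A'\}$. The cones $C_Y$ and $C_{Y'}$ lie on opposite sides of their
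common facet, so $\langle A,\chi_E\rangle<0$. As $S(Y')$ gives a basis of
$\Pic(X)$, we get $[E]=[A]+b[A']$ with $b\in\Z$. The first assertion follows.

Suppose that the interiors meet and that the cones are different. Up to
exchanging $Y$ and $Y'$, one generator $(a,b)$ of $I(Y')$ has $a,b\ge1$ in the
basis $[A],[A']$. Let $(c,d)$ be the other generator. Since $|ad-bc|=1$, the
integers $c$ and $d$ do not have opposite signs. They are not both
non-positive, because a non-zero effective divisor on a complete variety is
not principal. So $c,d\ge0$. $\square$

\medskip
Let $\Gamma$ be the adjacency graph of the closed orbits. It is connected by
Lemma~\ref{conn}. Let $J$ be one of the cones $I(Y)$, and let $\mathcal B$ be
the union of the base loci of its two primitive generators. A closed orbit
$Y'$ lies in $\mathcal B$ if and only if $I(Y')\not\supset J$. Let
$\Gamma_{<J}$ be the subgraph induced on the orbits with $I(Y')\subsetneq J$.

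By Lemma~\ref{nested}, a closed orbit in $\mathcal B$ which is adjacent to a
vertex of $\Gamma_{<J}$ is again a vertex of $\Gamma_{<J}$. Hence a path of
closed orbits in $\mathcal B$ which starts in $\Gamma_{<J}$ stays in one
connected component of $\Gamma_{<J}$.

\begin{lem}\label{move}
Let $\mathcal K$ be a connected component of $\Gamma_{<J}$. Let $Y$ be a
closed orbit with $I(Y)=J$ which is adjacent to a vertex of $\mathcal K$, and
let $Y'$ be adjacent to $Y$.
\begin{enumerate}
\item[(i)] If $I(Y')\subsetneq J$, then $Y'$ belongs to $\mathcal K$.
\item[(ii)] If $I(Y')=J$, then $Y'$ is adjacent to a vertex of $\mathcal K$.
\end{enumerate}
\end{lem}

{\em Proof.} Let $E$ and $F$ be edges at $Y$ with $Y_E=Y'$ and
$Y_F\in\mathcal K$. We can suppose that $E\ne F$. The class $[F]$ is interior
to $J$. In case (i) so is $[E]$. In case (ii) we name the elements of $S(Y)$
so that $[E]=[A]$. In both cases Theorem~\ref{local} applies.

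The closure $\overline\Pi$ of $\Pi$ in $X$ is a complete toric surface,
possibly not normal. Its boundary
\[
\partial\Pi=\overline\Pi\setminus\Pi=\overline\Pi\cap(A\cup A')
\]
is a chain of $T$-stable curves which joins $o_E$ to $o_F$.

(i) By Theorem~\ref{local}, on $\overline\Pi$ every section of $\cO(A)$ is a
multiple of $s_A$, and every section of $\cO(A')$ is a multiple of $s_{A'}$.
So $\partial\Pi\subset\mathcal B$. Thus $Y_E$ and $Y_F$ lie in the same
connected component of $\mathcal B$, and $Y_E\in\mathcal K$ by
Lemma~\ref{conn}.

(ii) Now the sections of $\cO(A)$ restrict on $\overline\Pi$ to combinations
of $s_A$ and $s_E$, and those of $\cO(A')$ to multiples of $s_{A'}$. Therefore
$\partial\Pi\setminus X_{Y_E}\subset\mathcal B$. The affine toric surface
$\overline\Pi\cap X_{Y_E}$ has the fixed point $o_E$, so it has exactly two
one-dimensional orbits. One is contained in the axis $v=0$. The other, say
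$C$, is contained in $\partial\Pi$. The set
$\partial\Pi\setminus(C\cup\{o_E\})$ is connected and lies in $\mathcal B$. It
contains $o_F$ and the second endpoint of $C$. By Lemma~\ref{conn},
$\overline{GC}$ therefore contains a vertex of $\mathcal K$. It also contains
$Y_E$.

By Theorem~\ref{local}, and because $C\subset A$, the only modules $V_m$ with
$[m]\in\{[A],[A']\}$ which are non-zero on $C$ are $V_E$ and $V_{A'}$. So a
closed orbit $Y''\subset\overline{GC}$ outside $\mathcal B$ has
$S(Y'')=\{E,A'\}$, that is, $Y''=Y_E$. By Lemma~\ref{conn} there is a path of
closed orbits in $\overline{GC}$ from $\mathcal K$ to $Y_E$. Until it reaches
$Y_E$ it stays in $\mathcal B$, hence in $\mathcal K$. $\square$

\begin{thm}\label{main}
Let $X$ be a smooth complete spherical variety with Picard number two. Then
the cones $I(Y)$ of the closed orbits are totally ordered by inclusion. The
variety $X$ is projective, and its nef cone is the smallest of these cones.
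In particular the nef cone is generated by a basis of $\Pic(X)$.
\end{thm}

{\em Proof.} Consider a non-empty connected subgraph of $\Gamma$. Among the
cones of its vertices there is a largest one. Indeed, by Lemma~\ref{nested},
the property of being contained in a given maximal cone passes from a vertex
to its neighbours.

Let $\Gamma_{\le J}$ be the subgraph induced on the orbits with
$I(Y)\subset J$. We claim that, if $\Gamma_{\le J}$ is connected, then
$\Gamma_{<J}$ is connected or empty. Let $\mathcal K$ be a connected component
of $\Gamma_{<J}$. Add to $\mathcal K$ the adjacent orbits whose cone is $J$.
By Lemma~\ref{move}, the resulting set is closed under adjacency in
$\Gamma_{\le J}$. So it is all of $\Gamma_{\le J}$, and
$\mathcal K=\Gamma_{<J}$.

Since $\Gamma$ is connected, it equals $\Gamma_{\le J_0}$ for some cone $J_0$.
If $\Gamma_{<J_0}$ is not empty, it is connected by the claim, so it equals
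$\Gamma_{\le J_1}$ with $J_1\subsetneq J_0$. Continuing in this way we list all
the cones as a chain $J_0\supsetneq\dots\supsetneq J_r$. By
Proposition~\ref{ample}, the ample classes are the lattice points in the
interior of $J_r$. $\square$

\section{Picard Number Three}

\begin{thm}\label{ex1}
For every $n\ge3$ there is a smooth complete spherical variety of dimension
$n$ and Picard number three which is not projective.
\end{thm}

{\em Proof.} We glue two degenerations of $Q=\PP^{n-2}\times\PP^1$ in such a
way that the sum of two curves is numerically trivial, as in Hironaka's
classical example.

Take coordinates $x\in\C^2$, $x'\in\C^{n-3}$, $y\in\C^2$ and $w,t\in\C$. Let
$(\C^*)^2$ act with weight $(1,0)$ on $x$ and $x'$, with weight $(0,1)$ on
$y$, with weight $(1,1)$ on $w$, and trivially on $t$. In the hypersurface
\[
x_1y_2-x_2y_1=tw
\]
consider the two open subsets
\[
\{(x,x')\ne0,\ (y,w)\ne0\},\qquad\{y\ne0,\ (x,x',w)\ne0\}.
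\]
Both are smooth, since $y=w=0$ at a singular point. The torus acts freely on
both. The quotients $X_0$ and $X_\infty$ are hypersurfaces in projective
bundles over $\PP^{n-2}\times\C$ and $\PP^1\times\C$ respectively. So they are
smooth varieties, projective over the line with coordinate $t$.

Over $t\neq0$ we can eliminate $w$, and both become $Q\times\C^*$. We glue
them by the identity of $Q$ and by $t\mapsto t^{-1}$. The result is a smooth
variety $X$ of dimension $n$ which is proper over $\PP^1$, hence complete.

The group $SL_2\times GL_{n-3}\times\C^*$ acts on $X$. The first factor acts
on $x$ and $y$, the second on $x'$, and the third rescales $t$ and $w$
inversely to each other, in opposite ways on the two charts. A Borel subgroup
of $SL_2$ has a dense orbit in $\PP^1\times\PP^1$, so $X$ is spherical.

The two special fibres are reduced and irreducible. Hence $\Pic(X)$ is freely
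generated by the class of a fibre and by the classes of $H_1=\{x_1=0\}$ and
$H_2=\{y_1=0\}$. Consider the curves
\[
C_0=\{t=0,\ y=0,\ x'=0\}\subset X_0,\qquad
C_\infty=\{t=0,\ x=0,\ x'=0\}\subset X_\infty.
\]
On each of them $w$ is a nowhere vanishing section of $\cO(H_1+H_2)$. We have
$H_1\cdot C_0=H_2\cdot C_\infty=1$, and therefore
$H_2\cdot C_0=H_1\cdot C_\infty=-1$. Both curves lie in fibres. So
$C_0+C_\infty$ is numerically trivial, and $X$ is not projective. $\square$

\medskip
In a toric variety any two points lie in a common affine open set. Even with
this additional property, the theorem of Kleinschmidt and Sturmfels does not
extend.

\begin{thm}\label{ex2}
There is a semisimple group $K$ of type $A_1\times A_1\times A_1$ which has a
smooth complete $K\times K$-equivariant embedding $X$ with the following
properties: the Picard number of $X$ is three, any two points of $X$ lie in a
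common affine open set, and $X$ is not projective.
\end{thm}

{\em Proof.} Indices are taken modulo three. Let $e_1,e_2,e_3$ be the
fundamental coweights, so that $\alpha_i^\vee=2e_i$. Let $K$ be the group with
cocharacter lattice
\[
N=\{(c_1,c_2,c_3)\in\Z^3\mid c_1+c_2+c_3\text{ is even}\}.
\]
The valuation cone of $K$ is the negative orthant. There are three colors
$D_i$, with images $2e_i$ in $N$ (see \cite{T1}). Put
$v_i=-e_{i+1}-e_{i+2}$ and consider the cones
\[
C_*=\mathrm{cone}(v_1,v_2,v_3),\qquad
C_i=\mathrm{cone}(v_{i+1},v_{i+2},2e_{i+1})\quad(i=1,2,3).
\]
The first has no color, and $C_i$ has the color $D_{i+1}$.

Inside $\cV$, the cone $C_i$ is defined by $|c_i|\ge|c_{i+1}|+|c_{i+2}|$, and
$C_*$ by the three opposite inequalities. A point of $C_i\cap\cV$ either lies
in the face $\mathrm{cone}(v_{i+1},v_{i+2})$ of $C_*$, or lies in none of the
other three cones. So these cones generate a colored fan which covers $\cV$.
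It defines a complete embedding $X$, with closed orbits $Y_*,Y_1,Y_2,Y_3$.

Each of the four cones is generated by a basis of $N$. The slice at $Y_*$ is
$\C^3$. Let $\lambda_1,\lambda_2,\lambda_3$ be the basis dual to
$2e_{i+1},v_{i+2},v_{i+1}$. Then $\alpha_{i+1}=2\lambda_1-\lambda_2$. So the
Levi subgroup of $K$ with root $\alpha_{i+1}$ is $GL_2\times\C^*$, and the
slice at $Y_i$ is $\mathrm{Mat}_2\times\C$. Thus $X$ is smooth; this is a case
of the criteria in \cite{T1} and in \cite{Ru}, Theorem 2.2.

Let $E_i$ be the $K\times K$-stable divisor associated to $v_i$. The character
$\frac12(\alpha_{i+1}+\alpha_{i+2}-\alpha_i)$ gives the relation
$[E_i]=[D_{i+1}]+[D_{i+2}]-[D_i]$, and the $[D_i]$ form a basis of $\Pic(X)$.
We have $S(Y_*)=\{D_1,D_2,D_3\}$ and $S(Y_i)=\{E_i,D_i,D_{i+2}\}$. Moreover
\[
\sum_jt_j[D_j]
=t_{i+1}[E_i]+(t_i+t_{i+1})[D_i]+(t_{i+2}-t_{i+1})[D_{i+2}].
\]
By Proposition~\ref{ample}, an ample class would satisfy $t_1<t_2<t_3<t_1$. So
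$X$ is not projective.

On the other hand, any two of the three inequalities can be satisfied by
positive integers $t_j$. So for any two closed orbits $Y$ and $Y'$ there is a
line bundle whose class is interior to both $I(Y)$ and $I(Y')$. It has
sections whose non-vanishing loci are the affine sets $X_Y$ and $X_{Y'}$. It
is therefore ample on the union of the translates of these two sets. Any two
points of $X$ lie in such a quasi-projective open set, hence in an affine one.
$\square$

\medskip
{\em Remark.} No example of this kind is horospherical. In that case
$\cV=N_{\mathbb R}$, so the cones $C_Y$ form a smooth complete fan. If $X$ has
Picard number at most three, so has the associated toric variety. By
\cite{Kl} and \cite{KS} the fan carries a strictly convex support function.
Adding to the corresponding divisor large multiples of the colors which
contain no orbit, we obtain an ample divisor on $X$.

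\end{document}
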